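\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bT}{\overline{T}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\one}{\mathbf{1}}

\title{Failure rate properties of networks and matroid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
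\maketitle

\begin{abstract}
We prove that the time until a network becomes disconnected has an increasing failure rate (IFR) whenever the lifetimes of its edges are independent, identically distributed and IFR, whatever the graph. The same holds for every system whose tolerated sets of failures form a matroid. This is as far as the Esary--Proschan theorem on $k$-out-of-$n$ systems can be extended hereditarily: a system and all its minors preserve IFR if and only if it is a matroid system, and iterating the failure rate admits no further systems. For non-identical components, we show that the structural part of the derivative of the failure rate is nonnegative for all matroid systems exactly when it is so for parallel systems of two components. This gives IFR closure for heterogeneous components with proportional odds or proportional reversed failure rates. For exponential components with rates between $a$ and $b$, we find the exact period during which all matroid systems age, and show that their failure rate never falls below $(a/b)^2$ times an earlier value.
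\end{abstract}

\section{Introduction}

One of the first questions of reliability theory is whether a system built from ageing components must itself age. When ageing means an increasing failure rate (IFR), Esary and Proschan~\cite{EP63} gave two answers in 1963. A $k$-out-of-$n$ system with independent and identically distributed (i.i.d.) IFR components is IFR. A general coherent system need not be, even when its components are i.i.d.\ exponential, the smallest example being $\max(X_1,\min(X_2,X_3))$. Birnbaum, Esary and Marshall~\cite{BEM66} then showed that every coherent system preserves the weaker property of increasing failure rate on average (IFRA), and that nothing more can be said in general. We refer to Barlow and Proschan~\cite{BP81} for this theory.

\medskip

It remained to understand which structures preserve the IFR property itself. For i.i.d.\ components and reliability polynomial $h$, what is needed is that $ph'(p)/h(p)$ be decreasing~\cite{EP63}. Samaniego~\cite{Sam85} expressed this condition through the signature, and Navarro et al.~\cite{NASS14} gave conditions on distortion functions that also allow dependent or non-identical components. More recently, Alimohammadi and Navarro~\cite{AN24} treated $k$-out-of-$n$ systems with discrete lifetimes. The general criteria have to be checked one system at a time, starting from the reliability polynomial. For networks, computing this polynomial is already \#P-hard (see Colbourn~\cite{Col87}).

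\medskip

Less is known for non-identical components. Kochar and Xu~\cite{KX09} proved that a parallel system of exponential components ages fastest, in the convex transform order, when the rates are equal. Arab, Hadjikyriakou and Oliveira~\cite{AHO}, whose paper is our starting point, studied parallel systems through the iterated failure rates of Averous and Meste~\cite{AM89} and Fagiuoli and Pellerey~\cite{FP93}. They noted that parallel systems of i.i.d.\ IFR components are $s$-IFR for every $s\geq1$. In contrast, they showed that two exponential components with different rates, placed in parallel, give a lifetime that is not $2$-IFRA and is $s$-DFR for large $s$.

\medskip

We show that the two-component parallel system governs the ageing of a very large class of structures, which we call matroid systems. The class contains the $k$-out-of-$n$ systems, all networks that are required to stay connected, and all storage systems protected by a linear code. Suppose that, at a given time, the components have failure rates $r_i$ and have failed with probabilities $F_i$. Put
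\[
\Delta_{ij}=2r_ir_j-F_jr_i^2-F_ir_j^2.
\]
For exponential components, $\Delta_{ij}$ has the sign of the derivative of the failure rate of $\max(X_i,X_j)$. Our central result (Theorem~\ref{thm:main}) implies that the failure rate $r_T$ of any matroid system with independent components, whose failure rates are differentiable, satisfies
\begin{equation}
\label{eq:intro}
r_T'\ \geq\ \sum_i\kappa_i\,r_i'+\sum_{i<j}\gamma_{ij}\,\Delta_{ij},
\end{equation}
with explicit coefficients $\kappa_i,\gamma_{ij}\geq0$, and with equality for a parallel pair.

\medskip

We draw three conclusions. First, every matroid system with i.i.d.\ IFR components is IFR, and so is every matroid system whose IFR components have proportional odds or proportional reversed failure rates, however different their parameters. Second, matroid systems are the only ones that preserve IFR and continue to do so when some components are declared failed or perfect. In this sense the three-component example above is the only obstruction. Third, for exponential components with arbitrary rates, the failure rate of every matroid system increases for at least as long as that of the parallel system made of its best and worst components, and any later decline is bounded independently of the size of the system. To our knowledge the closure theorem is new already for networks with i.i.d.\ exponential edges, and the results for non-identical components are new already for $k$-out-of-$n$ systems.

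\medskip

The analytic tool is a variance bound obtained by the discrete Bochner method of Boudou et al.~\cite{BCDP06} (see also Kondratiev, Kuna and Ohlerich~\cite{KKO13}). This bound is an instance of the discrete Brascamp--Lieb inequality of Chen and Wang~\cite[Theorem~3.12]{CW26}, and we claim no novelty for it. Related covariance bounds for matroids appear in Leake and Li~\cite{LL26}. What leads to (\ref{eq:intro}) is that, in the coordinates given by the cumulative failure rates, the bound splits exactly into the contributions of parallel pairs. The best known log-concavity theorem for independent sets of matroids, Mason's conjecture as proved by Br\"and\'en and Huh~\cite{BH20} and Anari et al.~\cite{ALOV24}, says that the survival signature of a matroid system is log-concave. That property is not sufficient for IFR (Remark~\ref{rem:mason}), and we do not use it.

\medskip

Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:crit} we prove the main inequality and turn it into a criterion for monotonicity. Section~\ref{sec:closure} contains the closure theorem and Section~\ref{sec:hered} its converse. Heterogeneous exponential components are the subject of Section~\ref{sec:exp}.

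\section{Preliminaries}
\label{sec:prelim}

The words increasing and decreasing are used in the weak sense. For a lifetime $X$ we write $F_X$ for the distribution function, $\bF_X=1-F_X$ for the tail, and $\Lambda_X=-\log\bF_X$, with values in $[0,\infty]$, for the cumulative failure rate. The failure rate $r_X$ is the right derivative of $\Lambda_X$.

\begin{defn}
The iterated tails of $X$ are $\bT_{X,1}=\bF_X$ and, for integers $s\geq2$,
\[
\bT_{X,s}(t)=\frac{\int_t^\infty\bT_{X,s-1}(y)\,dy}{\int_0^\infty\bT_{X,s-1}(y)\,dy}
=\frac{\dE(X-t)_+^{s-1}}{\dE X^{s-1}},\qquad t\geq0.
\]
The lifetime $X$ is $s$-IFR (resp.\ $s$-DFR) if $-\log\bT_{X,s}$ is convex (resp.\ concave) on $[0,\infty)$. It is $s$-IFRA if $-t^{-1}\log\bT_{X,s}(t)$ is increasing for $t>0$. The derivative $r_{X,s}$ of $-\log\bT_{X,s}$ is the $s$-iterated failure rate.
\end{defn}

For $s=1$ these are the usual classes. An $s$-IFR lifetime is both $(s+1)$-IFR and $s$-IFRA (see \cite{NH04} and \cite[Sections~2 and~3]{AHO}).

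\begin{defn}
A \emph{system} with components $N=\{1,\ldots,n\}$ is a family $\cI$ of subsets of $N$, called \emph{tolerated}, which is closed under taking subsets and satisfies $\emptyset\in\cI$ and $N\notin\cI$. The system works while its set of failed components is tolerated. Thus, if the components have lifetimes $X_1,\ldots,X_n$, the system has lifetime
\[
T=\min_{K\notin\cI}\ \max_{i\in K}X_i.
\]
\end{defn}

These are the coherent systems, except that irrelevant components are allowed. The minimal cut sets are the minimal sets outside $\cI$, and the minimal path sets are the complements of the maximal sets in $\cI$. We speak of a \emph{series} system when all minimal cut sets are singletons or, equivalently, when there is only one minimal path set.

Component lifetimes are always assumed independent. We write $F_i$, $\Lambda_i$, $r_i$ for the functions attached to $X_i$, and $\bL=(\Lambda_1,\ldots,\Lambda_n)$. The reliability function of the system is
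\[
h(p_1,\ldots,p_n)=\sum_{I\in\cI}\ \prod_{i\in I}(1-p_i)\prod_{i\notin I}p_i,
\]
and $h(p)$ stands for $h(p,\ldots,p)$. For $x\in[0,\infty)^n$ define
\[
L(x)=-\log h(e^{-x_1},\ldots,e^{-x_n}),\qquad \kappa_i(x)=\frac{\partial L}{\partial x_i}(x).
\]
The function $L$ is smooth on a neighbourhood of $[0,\infty)^n$, and $\kappa_i\geq0$ because $h$ increases in each variable. We have
\begin{equation}
\label{eq:rT}
\Lambda_T(t)=L(\bL(t)),\qquad r_T(t)=\sum_i\kappa_i(\bL(t))\,r_i(t).
\end{equation}
Below, $I+i$ and $I-i$ abbreviate $I\cup\{i\}$ and $I\setminus\{i\}$.

\begin{defn}
A system $\cI$ is a \emph{matroid system} if it has the augmentation property: whenever $I,J\in\cI$ and $|I|<|J|$, there is $j\in J\setminus I$ with $I+j\in\cI$.
\end{defn}

\begin{ex}
\label{ex:matroids}
The following are matroid systems (see Oxley~\cite{Oxl11}).
\begin{enumerate}
\item The $k$-out-of-$n$ system, for which $\cI=\{I:|I|\leq n-k\}$.
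\item An all-terminal network. The components are the edges of a connected graph with at least two vertices, multiple edges being allowed, and the system works while the surviving edges connect all the vertices. This is the bond matroid of the graph.
\item Data stored as a word of a linear code, one symbol on each device. The data can be recovered exactly when the failed devices index linearly independent columns of a parity-check matrix.
\item A pool of machines, each able to perform some of a given list of tasks, which works while all the tasks can be assigned to distinct surviving machines. This is the dual of a transversal matroid.
\end{enumerate}
\end{ex}

For $I\in\cI$, let $A(I)=\{i\notin I:I+i\in\cI\}$ be the set of working components that the system can still afford to lose. The next standard fact is how the augmentation property enters the proof of the main inequality.

\begin{lem}
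\label{lem:classes}
In a matroid system, each $A(I)$ has a partition $\cP(I)$ such that, for distinct $i,j\in A(I)$, we have $I+i+j\notin\cI$ if and only if $i$ and $j$ lie in the same class.
\end{lem}

\begin{proof}
Only transitivity has to be checked. Let $i,j,k\in A(I)$ be distinct, with $I+i+j\notin\cI$ and $I+j+k\notin\cI$. If $I+i+k$ were tolerated, we could augment $I+j$ by $i$ or by $k$, a contradiction.
\end{proof}

\section{A criterion for failure rate monotonicity}
\label{sec:crit}

Throughout this section $\cI$ is a matroid system. Given weights $w_1,\ldots,w_n>0$, consider the probability on $\cI$ defined by
\begin{equation}
\label{eq:pi}
\pi(I)=\frac1Z\prod_{i\in I}w_i,\qquad Z=\sum_{I\in\cI}\prod_{i\in I}w_i.
\end{equation}
When $w_i=F_i(t)/\bF_i(t)$, this is the law of the set of failed components at time $t$, given that $T>t$. In this section $\dE$ and $\Var$ refer to a random set $I$ with law $\pi$, and $W_P=\sum_{i\in P}w_i$.

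We begin with the variance bound mentioned in the Introduction (cf.\ \cite{BCDP06,CW26}), giving a direct proof of the form that we need.

\begin{lem}
\label{lem:var}
Let $v\in\dR^n$ and $V(I)=\sum_{i\in I}v_i$. Then
\[
\Var V\leq\dE\sum_{P\in\cP(I)}\left[\sum_{i\in P}w_iv_i^2-\frac{\bigl(\sum_{i\in P}w_iv_i\bigr)^2}{1+W_P}\right].
\]
\end{lem}

\begin{proof}
\emph{Step 1. Summation by parts.}
Since $\pi(I+i)=w_i\pi(I)$ for $i\in A(I)$, every function $\psi$ satisfies
\begin{equation}
\label{eq:shift}
\dE\sum_{i\in I}\psi(I-i,i)=\dE\sum_{i\in A(I)}w_i\,\psi(I,i).
\end{equation}
For $g:\cI\to\dR$ and $i\in A(I)$, put $d_ig(I)=g(I+i)-g(I)$. Define $\cG g=D-B$, where
\[
B(I)=\sum_{i\in A(I)}w_i\,d_ig(I),\qquad D(I)=\sum_{i\in I}d_ig(I-i).
\]
By (\ref{eq:shift}), for every $f:\cI\to\dR$,
\begin{equation}
\label{eq:parts}
\dE[f\,\cG g]=\dE\sum_{i\in A(I)}w_i\,d_if(I)\,d_ig(I).
\end{equation}
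Hence $\cG$ is self-adjoint on the finite-dimensional space $L^2(\pi)$. If $\cG g=0$, then all the $d_ig$ vanish by (\ref{eq:parts}), so $g$ is constant, as $\cI$ is closed under taking subsets. The range of $\cG$ is therefore the space of functions with mean zero.

\smallskip\noindent
\emph{Step 2. A lower bound for $\dE(\cG g)^2$.}
Let $\sum^*$ denote the sum, with weight $\pi(I+i+j)$, over all triples $(I,i,j)$ such that $i,j\notin I$, $i\neq j$ and $I+i+j\in\cI$. We expand $B^2$ using Lemma~\ref{lem:classes}, and we expand $D^2$ and $BD$ shifting the set as in (\ref{eq:shift}). This gives
\begin{align*}
\dE B^2&=\dE\sum_{P\in\cP(I)}\Bigl(\sum_{i\in P}w_i\,d_ig(I)\Bigr)^2+{\sum}^*d_ig(I)\,d_jg(I),\\
\dE D^2&=\dE\sum_{i\in A(I)}w_i\bigl(d_ig(I)\bigr)^2+{\sum}^*d_ig(I+j)\,d_jg(I+i),\\
\dE BD&={\sum}^*d_ig(I+j)\,d_jg(I)={\sum}^*d_ig(I)\,d_jg(I+i).
\end{align*}
In $\dE(D-B)^2$ the starred sums combine into
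\[
{\sum}^*\bigl(d_ig(I+j)-d_ig(I)\bigr)\bigl(d_jg(I+i)-d_jg(I)\bigr).
\]
Both factors equal $g(I+i+j)-g(I+i)-g(I+j)+g(I)$, so this sum is nonnegative. Consequently,
\begin{equation}
\label{eq:bochner}
\dE(\cG g)^2\geq\dE\sum_{P\in\cP(I)}\Bigl[\sum_{i\in P}w_i(d_ig)^2+\Bigl(\sum_{i\in P}w_i\,d_ig\Bigr)^2\Bigr].
\end{equation}

\smallskip\noindent
\emph{Step 3. Conclusion.}
Choose $g$ with $\cG g=V-\dE V$. Then $\Var V=2\dE[V\cG g]-\dE(\cG g)^2$, and $d_iV=v_i$. By (\ref{eq:parts}) and (\ref{eq:bochner}),
\[
\Var V\leq\dE\sum_{P\in\cP(I)}\Bigl[\sum_{i\in P}w_i\bigl(2v_i\,d_ig-(d_ig)^2\bigr)-\Bigl(\sum_{i\in P}w_i\,d_ig\Bigr)^2\Bigr].
\]
For any real $c$, the inequality $-y^2\leq c^2-2cy$ bounds the bracket by
\[
c^2+\sum_{i\in P}w_i\bigl(2(v_i-c)\,d_ig-(d_ig)^2\bigr)\leq c^2+\sum_{i\in P}w_i(v_i-c)^2.
\]
Taking $c=\sum_{i\in P}w_iv_i/(1+W_P)$ for each class $P$ gives the result.
\end{proof}

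We can now prove the main inequality. For $x\in[0,\infty)^n$ set
\[
u_i=e^{x_i},\qquad w_i=u_i-1,\qquad q_i=1-e^{-x_i},
\]
and let $\pi$ be given by (\ref{eq:pi}), which still makes sense when some weights vanish. For $i\neq j$ define
\begin{equation}
\label{eq:gamma}
\gamma_{ij}(x)=u_iu_j\sum_{I\in\cI}\ \sum_{P\in\cP(I):\ i,j\in P}\frac{\pi(I)}{1+W_P}\ \geq0.
\end{equation}

\begin{thm}
\label{thm:main}
For every matroid system, every $x\in[0,\infty)^n$ and every $r\in\dR^n$,
\begin{equation}
\label{eq:main}
r^{\top}\nabla^2L(x)\,r\ \geq\ \sum_{i<j}\gamma_{ij}(x)\bigl(2r_ir_j-q_jr_i^2-q_ir_j^2\bigr).
\end{equation}
Equality holds for $\cI=\{\emptyset,\{i\},\{j\}\}$, that is, for a parallel pair placed in series with the remaining components.
\end{thm}

\begin{proof}
Both sides are continuous in $x$, so we may assume that all $x_i>0$. Since $h(e^{-x_1},\ldots,e^{-x_n})=Z\prod_ie^{-x_i}$, we have $L(x)=\sum_ix_i-\log Z$. Let primes denote derivatives at $\theta=0$ along the line $x+\theta r$. The left side of (\ref{eq:main}) is then $-(\log Z)''$, and
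\[
w_i'=u_ir_i,\qquad w_i''=u_ir_i^2.
\]
Put $v_i=w_i'/w_i$, so that $w_iv_i=u_ir_i$ and $w_iv_i'=u_ir_i^2-w_iv_i^2$. Differentiating $\log Z$ twice and using (\ref{eq:shift}),
\[
(\log Z)''=\Var\Bigl(\sum_{i\in I}v_i\Bigr)+\dE\sum_{i\in I}v_i'
=\Var\Bigl(\sum_{i\in I}v_i\Bigr)+\dE\sum_{i\in A(I)}\bigl(u_ir_i^2-w_iv_i^2\bigr).
\]
When Lemma~\ref{lem:var} is applied, the terms $w_iv_i^2$ cancel, leaving
\begin{equation}
\label{eq:logZ}
(\log Z)''\leq\dE\sum_{P\in\cP(I)}\frac{Q_P}{1+W_P},
\qquad
Q_P=(1+W_P)\sum_{i\in P}u_ir_i^2-\Bigl(\sum_{i\in P}u_ir_i\Bigr)^2.
\end{equation}
Now $1+W_P=\sum_{i\in P}u_i-(|P|-1)$, and each element of $P$ belongs to exactly $|P|-1$ pairs in $P$. By Lagrange's identity,
\begin{align}
Q_P&=\sum_{i,j\in P,\ i<j}\Bigl[u_iu_j(r_i-r_j)^2-u_ir_i^2-u_jr_j^2\Bigr]\nonumber\\
&=-\sum_{i,j\in P,\ i<j}u_iu_j\bigl(2r_ir_j-q_jr_i^2-q_ir_j^2\bigr),\label{eq:pairs}
\end{align}
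where the last step uses $u_iu_j-u_i=u_iu_jq_j$. Substituting in (\ref{eq:logZ}) proves (\ref{eq:main}).

If $\cI=\{\emptyset,\{i\},\{j\}\}$ and $P=\{i,j\}$, then $Z=1+W_P$ and $(\log Z)''=Q_P/Z^2$. The only class that occurs is $P\in\cP(\emptyset)$, and $\pi(\emptyset)=1/Z$. So (\ref{eq:logZ}) is an equality.
\end{proof}

For components with failure rates $r_i$, write
\[
\Delta_{ij}(t)=2r_i(t)r_j(t)-F_j(t)r_i(t)^2-F_i(t)r_j(t)^2.
\]

\begin{rem}
If the $r_i$ are differentiable, (\ref{eq:rT}) gives
\[
r_T'=\sum_i\kappa_i(\bL)\,r_i'+r^{\top}\nabla^2L(\bL)\,r,
\]
and (\ref{eq:intro}) follows. The first term comes from the wear of the components. The second is the structural part, and it is the only one present when the components are exponential. By Theorem~\ref{thm:main} and its equality case, the structural part is nonnegative at time $t$ for all matroid systems on the given components if and only if $\Delta_{ij}(t)\geq0$ for all $i\neq j$.
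\end{rem}

The resulting criterion needs no smoothness and does not involve the structure of the system.

\begin{thm}
\label{thm:crit}
Suppose that, on an open interval, each $\Lambda_i$ is finite and convex, and $\Delta_{ij}\geq0$ for all $i\neq j$. Then the failure rate of every matroid system with these components is increasing on that interval. The condition $\Delta_{ij}\geq0$ holds, in particular, if there is a function $\rho\geq0$ such that
\begin{equation}
\label{eq:sandwich}
F_i(t)\rho(t)\leq r_i(t)\leq\rho(t),\qquad i=1,\ldots,n.
\end{equation}
\end{thm}

\begin{proof}
On the interval, each $r_i$ is increasing and right-continuous, and each function $t\mapsto\kappa_i(\bL(t))$ is locally Lipschitz. For $t_1<t_2$, the product rule for Stieltjes integrals applied to (\ref{eq:rT}) gives
\[
r_T(t_2)-r_T(t_1)=\sum_i\int_{(t_1,t_2]}\kappa_i(\bL(t))\,dr_i(t)+\int_{t_1}^{t_2}r(t)^{\top}\nabla^2L(\bL(t))\,r(t)\,dt.
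\]
The first term is nonnegative, and so is the second, by Theorem~\ref{thm:main}.

Under (\ref{eq:sandwich}) we have $F_jr_i\leq F_j\rho\leq r_j$, so $F_jr_i^2\leq r_ir_j$. Adding the same inequality with $i$ and $j$ interchanged gives $\Delta_{ij}\geq0$.
\end{proof}

\section{Closure of the IFR class}
\label{sec:closure}

We apply the criterion to three standard ways of deriving a family of distributions from a baseline $G$: proportional reversed failure rates, proportional odds, and truncation from the left. Identical components correspond to $\alpha_1=\cdots=\alpha_n=1$ in the next statement.

\begin{thm}
\label{thm:closure}
Let $G$ be an IFR distribution function and $\alpha_1,\ldots,\alpha_n\geq1$. Suppose that each component has a distribution of one of the forms
\[
\text{\rm(a)}\ \ F_i=G^{\alpha_i},\qquad
\text{\rm(b)}\ \ \bF_i=\frac{\alpha_i\bG}{G+\alpha_i\bG},\qquad
\text{\rm(c)}\ \ \bF_i=\min(1,\alpha_i\bG),
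\]
where the form may depend on $i$. Then the lifetime of every matroid system with these components is IFR, and hence $s$-IFR for every $s\geq1$.
\end{thm}

\begin{proof}
\emph{Step 1. Exponential baseline.}
Let $G(t)=1-e^{-t}$. We check that, for $t>0$, each $r_i$ is increasing and satisfies $F_i\leq r_i\leq1$. Write $\alpha=\alpha_i$. In case (a),
\[
\frac1{r_i}=\frac{1-G^{\alpha}}{\alpha G^{\alpha-1}(1-G)}=\int_0^1\Bigl(1+\theta\,\frac{1-G}{G}\Bigr)^{\alpha-1}d\theta,
\]
which decreases in $t$ and lies between $1$ and $G^{1-\alpha}\leq1/F_i$. In case (b),
\[
r_i(t)=\frac1{1+(\alpha-1)e^{-t}},\qquad F_i(t)=(1-e^{-t})\,r_i(t).
\]
In case (c), $r_i=F_i=0$ for $t<\log\alpha$, and $r_i=1$ for $t\geq\log\alpha$. So Theorem~\ref{thm:crit} applies on $(0,\infty)$, with $\rho=1$. The cumulative failure rate of the system, which we call $H$, is therefore increasing and convex on $[0,\infty)$.

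\smallskip\noindent
\emph{Step 2. General baseline.}
Each $\bF_i(t)$ is obtained from the tail in Step~1 by replacing $t$ with $-\log\bG(t)$. Thus $\Lambda_T=H\circ(-\log\bG)$, where $H(\infty)=\infty$. An increasing convex function of a convex function is convex.
\end{proof}

A finite family of distributions with proportional reversed failure rates, or with proportional odds, has the form (a), or (b), with $G$ its stochastically smallest member. For these models it is therefore enough that the weakest component be IFR. We record the case of identical components separately.

\begin{cor}
\label{cor:iid}
For every matroid system, $\log h(e^{-t})$ is concave in $t\geq0$; equivalently, $ph'(p)/h(p)$ is decreasing on $(0,1]$. Every matroid system with i.i.d.\ IFR components is IFR. In particular, for every connected graph with at least two vertices and i.i.d.\ IFR edge lifetimes, the time until the graph becomes disconnected is IFR.
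\end{cor}

\begin{proof}
Take all $\alpha_i=1$ in Theorem~\ref{thm:closure}. Then $H(t)=-\log h(e^{-t})$, and $H'(t)=ph'(p)/h(p)$ at $p=e^{-t}$.
\end{proof}

\begin{rem}
For i.i.d.\ components with any failure rate $r_1>0$, the ratio $r_T/r_1=H'(\Lambda_1)$ is increasing. In a network, this ratio is the expected number of bridges of the surviving graph, given that this graph is connected. Also, an increasing convex function maps convex sequences to convex sequences. So Corollary~\ref{cor:iid} holds for discrete IFR lifetimes as well, which extends the theorem of~\cite{AN24} from $k$-out-of-$n$ systems to all matroid systems.
\end{rem}

\section{Hereditary monotonicity characterizes matroid systems}
\label{sec:hered}

We now prove the converse of the closure theorem. It concerns the systems that remain when the state of some components is fixed.

\begin{defn}
Let $C,D\subset N$ be disjoint, with $C\in\cI$ and $N\setminus D\notin\cI$. The \emph{minor} of $\cI$ in which the components of $C$ have failed and those of $D$ are perfect is the system on $N\setminus(C\cup D)$ that tolerates $I$ if and only if $I\cup C\in\cI$.
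\end{defn}

A system is a minor of itself, and the augmentation property passes to minors. Let $\cY$ be the three-component system with lifetime $\max(X_1,\min(X_2,X_3))$, that is,
\[
\cY=\bigl\{\emptyset,\{1\},\{2\},\{3\},\{2,3\}\bigr\}.
\]
The first lemma restates the known local form of the augmentation property (see Schrijver~\cite[Chapter~39]{Sch03}).

\begin{lem}
\label{lem:minor}
A system is a matroid system if and only if none of its minors is $\cY$, up to relabelling.
\end{lem}

\begin{proof}
In $\cY$ the set $\{1\}$ cannot be augmented from $\{2,3\}$, so $\cY$ is not a minor of a matroid system.

Conversely, suppose that augmentation fails for some $I,J\in\cI$ with $|I|<|J|$, and choose such a pair with $|I\setminus J|$ as small as possible. Since $I\not\subset J$, there is $i\in I\setminus J$. By minimality, $I-i$ can be augmented by some $j\in J\setminus I$. By minimality again, $I-i+j$ can be augmented by some $k\in J\setminus I$, with $k\neq j$. Put $C=I-i$. Then $C+i$ and $C+j+k$ are tolerated, whereas $C+i+j=I+j$ and $C+i+k=I+k$ are not. If $C$ has failed and all components outside $C\cup\{i,j,k\}$ are perfect, the minor is $\cY$.
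\end{proof}

With exponential components, $\cY$ has the lifetime of a parallel pair with rates $1$ and $2$, which is one of the systems studied in \cite[Section~3]{AHO}. We need to know that no number of iterations makes it age.

\begin{lem}
\label{lem:Y}
Let $Y$ be the lifetime of $\cY$ with i.i.d.\ exponential components. Then $Y$ is not $s$-IFRA for any $s\geq2$, and it is not $s$-IFR for any $s\geq1$.
\end{lem}

\begin{proof}
We may take rate $1$. Then $\bF_Y(t)=e^{-t}+e^{-2t}-e^{-3t}$, so
\[
\bT_{Y,s}(t)=\frac{e^{-t}+2^{1-s}e^{-2t}-3^{1-s}e^{-3t}}{c_s},\qquad c_s=1+2^{1-s}-3^{1-s}.
\]
For $s\geq2$ we have $c_s>1$, and $-\log\bT_{Y,s}(t)=t+\log c_s+o(1)$ as $t\to\infty$. Thus $-t^{-1}\log\bT_{Y,s}(t)$ exceeds $1$ for large $t$ and tends to $1$, so it is not increasing. Finally, an $s$-IFR lifetime with $s\geq1$ would be $(s+1)$-IFRA.
\end{proof}

\begin{thm}
\label{thm:char}
Let $E_1,\ldots,E_n$ be independent exponential variables with mean $1$. For any system, the following are equivalent.
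\begin{enumerate}
\item It is a matroid system.
\item It does not have $\cY$ as a minor.
\item Each of its minors is IFR whenever the components are i.i.d.\ IFR.
\item Each of its minors, with i.i.d.\ exponential components, is $s$-IFRA for some $s\geq2$.
\item With $X_i=\mu_i+E_i$, the system is IFR for all $\mu_1,\ldots,\mu_n\geq0$.
\item There is $s\geq1$ such that, with $X_i=\mu_i+E_i$, the system is $s$-IFR for all $\mu_1,\ldots,\mu_n\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Statements 1 and 2 are equivalent by Lemma~\ref{lem:minor}. Statement 1 implies 3 by Corollary~\ref{cor:iid}, statement 3 implies 4, and 4 implies 2 by Lemma~\ref{lem:Y}. Next, 1 implies 5 by case (c) of Theorem~\ref{thm:closure}, with exponential baseline and $\alpha_i=e^{\mu_i}$, and 5 implies 6.

It remains to show that 6 implies 2. Increasing $s$ if necessary, assume that 6 holds with $s\geq2$. Suppose that $\cY$ is the minor on $\{i,j,k\}$ defined by sets $C$ and $D$. Let $T_m$ be the lifetime of the system when the shifts are $0$ on $C$, $m$ on $\{i,j,k\}$, and $2m$ on $D$. Put $M=\max_lE_l$, and let $Y$ be the lifetime of the minor with components $E_i,E_j,E_k$.

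If $m>M$, the components of $C$ fail before time $m$, the components $i,j,k$ fail between $m$ and $2m$, and those of $D$ fail later. Hence $T_m-m=Y$. Moreover $T_m-m\leq M$ for every $m$, since $C\cup\{i,j,k\}\notin\cI$. By dominated convergence,
\[
\dE(T_m-m-t)_+^{s-1}\longrightarrow\dE(Y-t)_+^{s-1},\qquad t\geq0.
\]
By 6, the functions of $t$ on the left are log-concave. So is their limit, which contradicts Lemma~\ref{lem:Y}.
\end{proof}

Thus there are only two possibilities for a class of systems that is closed under taking minors. Either all its members are IFR for all i.i.d.\ IFR components, or some member with i.i.d.\ exponential components lies in none of the classes $s$-IFR and $s$-IFRA apart from $1$-IFRA, which holds for every system~\cite{BEM66}. Two-terminal networks, for instance, contain $\cY$ and fall under the second case.

\begin{rem}
\label{rem:mason}
Let $N_k$ be the number of tolerated sets of size $k$. By \cite{ALOV24,BH20}, the survival signature $N_k/\binom nk$ of a matroid system is log-concave. This property alone does not imply Corollary~\ref{cor:iid}: the survival signature of $\cY$ is $(1,1,\frac13,0)$, which is log-concave too.
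\end{rem}

\section{Failure rates of systems with heterogeneous exponential components}
\label{sec:exp}

Let $X_i$ now be exponential with rate $\lambda_i>0$. We first show that monotonicity on the whole half-line cannot be expected. The behaviour found in \cite[Section~3]{AHO} for a parallel pair is typical.

\begin{prop}
\label{prop:tail}
Suppose that the rates are distinct and that the matroid system is not a series system. Then, for each $s\geq1$, $r_{T,s}(t)$ is strictly decreasing for all large $t$. Moreover, $T$ is $s$-DFR for all large $s$.
\end{prop}

\begin{proof}
Call the sum of the rates in a set its weight. There is a unique heaviest maximal tolerated set. Indeed, all maximal tolerated sets have the same size. Build one greedily, always adding the heaviest component that keeps the set tolerated. By augmentation, its $l$-th element is at least as heavy as the $l$-th heaviest element of any other, and the rates are distinct.

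So there is a unique lightest minimal path set. Let $\nu_0$ be its weight, and let $\nu_1>\nu_0$ be the least weight of another minimal path set. A union of two or more minimal path sets strictly contains one that is not the lightest, and so has weight larger than $\nu_1$. By inclusion--exclusion,
\[
\bF_T(t)=\sum_{l=0}^mc_le^{-\nu_lt},\qquad 0<\nu_0<\nu_1<\cdots<\nu_m,\quad c_0,c_1>0.
\]
Hence $\bT_{T,s}$ is proportional to $S(t)=\sum_lc_l\nu_l^{1-s}e^{-\nu_lt}$, and $-r_{T,s}'$ has the sign of
\[
SS''-(S')^2=\sum_{k<l}c_kc_l(\nu_k-\nu_l)^2(\nu_k\nu_l)^{1-s}e^{-(\nu_k+\nu_l)t}.
\]
The term with $(k,l)=(0,1)$ is positive. The ratio of any other term to this one is a constant times $\beta^{s-1}e^{-\eta t}$, with $0<\beta<1$ and $\eta>0$. The sum is therefore positive whenever $s+t$ is large enough, which proves both assertions.
\end{proof}

The right questions are then how long the system is certain to age, and how far its failure rate can fall afterwards. The answer to the first depends only on the two extreme rates.

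\begin{thm}
\label{thm:period}
Let $a=\min_i\lambda_i$ and $b=\max_i\lambda_i$, with $a<b$, and let $t^*$ be the unique positive solution of
\begin{equation}
\label{eq:tstar}
a^2e^{-bt}+b^2e^{-at}=(b-a)^2.
\end{equation}
The failure rate of every matroid system with these components is increasing on $[0,t^*]$. The interval is best possible: if two components with rates $a$ and $b$ are placed in parallel, and in series with all the others, the failure rate is strictly decreasing on $[t^*,\infty)$.
\end{thm}

\begin{proof}
The left side of (\ref{eq:tstar}) decreases strictly from $a^2+b^2$ to $0$, so $t^*$ is well defined. For a pair with rates $a$ and $b$,
\[
\Delta_{ij}(t)=a^2e^{-bt}+b^2e^{-at}-(b-a)^2,
\]
which is positive for $t<t^*$ and negative for $t>t^*$. The last assertion follows from the equality case of Theorem~\ref{thm:main}, in which $\gamma_{ij}>0$ for this pair and all the other coefficients vanish.

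By Theorem~\ref{thm:crit}, it remains to show that $\Delta_{ij}(t)\geq0$ for every pair when $0<t<t^*$. Let
\[
g(x)=\frac{1-e^{-x}}{x}=\int_0^1e^{-\theta x}\,d\theta,\qquad \psi(x,y)=xg(y)+yg(x),
\]
so that
\[
\Delta_{ij}(t)=\lambda_i\lambda_j\bigl(2-\psi(\lambda_it,\lambda_jt)\bigr).
\]
The function $g$ is decreasing and convex. For $0<x\leq y$ we get
\[
\frac{\partial\psi}{\partial y}(x,y)=g(x)+xg'(y)\geq g(y)+yg'(y)=e^{-y}>0,
\]
and $\psi$ is convex in $x$. Therefore, if $a\leq\lambda_i\leq\lambda_j\leq b$,
\[
\psi(\lambda_it,\lambda_jt)\leq\psi(\lambda_it,bt)\leq\max\bigl(\psi(at,bt),\,\psi(bt,bt)\bigr).
\]
The first entry of the maximum is less than $2$ because $t<t^*$. The second is $2(1-e^{-bt})<2$.
\end{proof}

\begin{ex}
If the largest rate is twice the smallest, (\ref{eq:tstar}) gives $e^{-at^*}=\sqrt5-2$. Any network with such edges, of any size, has an increasing failure rate at least until the reliability of its best edge has dropped to about $0.236$. In general, (\ref{eq:tstar}) implies
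\[
t^*\geq\frac1b\log\frac{a^2+b^2}{(b-a)^2},
\]
so that $t^*\to\infty$ as $b\downarrow a$.
\end{ex}

For the second question we obtain a bound that holds at all times. It does not require the failure rates of the components to be constant, or even monotone. Exponential components with rates in $[a,b]$ correspond to $\rho=1$.

\begin{thm}
\label{thm:drop}
Let $0<a\leq b$, and let $\rho$ be a nonnegative increasing function on $[0,\infty)$. Suppose that $\Lambda_i(t)=\int_0^tr_i(y)\,dy$, where each $r_i$ is right-continuous and $a\rho\leq r_i\leq b\rho$. Then every matroid system satisfies
\[
r_T(t_2)\geq\Bigl(\frac ab\Bigr)^2r_T(t_1),\qquad 0\leq t_1<t_2.
\]
\end{thm}

\begin{proof}
Let $K=\sum_i\kappa_i$ and $\one=(1,\ldots,1)$. For $x\in[0,\infty)^n$ put
\[
\varphi_x(\theta)=L\bigl((x+\theta\one)_+\bigr),\qquad\theta\in\dR,
\]
where the positive part is taken in each coordinate. Up to a translation of $\theta$, this is the cumulative failure rate of the system with components $\mu_i+E_i$, where $\mu_i=\max_lx_l-x_i$, extended by zero to negative times. By Theorem~\ref{thm:closure}(c), $\varphi_x$ is convex on $\dR$. Its right derivative at $0$ is $K(x)$, so
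\begin{equation}
\label{eq:tangent}
\varphi_x(\theta)\geq L(x)+\theta K(x),\qquad\theta\in\dR.
\end{equation}

If $\rho(t_1)=0$, then $r_T(t_1)=0$ and there is nothing to prove. Otherwise let $x=\bL(t_1)$, $y=\bL(t_2)$ and $\delta=\int_{t_1}^{t_2}\rho(t)\,dt>0$. In each coordinate, $y\geq x+a\delta\one$ and $x\geq(y-b\delta\one)_+$. Since $L$ is increasing, (\ref{eq:tangent}) gives
\[
L(y)\geq L(x)+a\delta K(x),\qquad L(x)\geq L(y)-b\delta K(y).
\]
Adding these inequalities yields $bK(y)\geq aK(x)$. Finally, by (\ref{eq:rT}),
\[
r_T(t_2)\geq a\rho(t_2)K(y)\geq\frac{a^2}{b}\,\rho(t_1)K(x)\geq\frac{a^2}{b^2}\,r_T(t_1).\qedhere
\]
\end{proof}

\begin{rem}
No bound of this kind holds for general systems, even with i.i.d.\ exponential components of mean $1$. Let $T$ be the maximum of one lifetime $X_0$ and the median of $2m+1$ others, with $m\geq1$. As $m\to\infty$, $T$ converges in distribution to $\max(X_0,\log2)$, which has an atom at $\log2$. So $\sup_tr_T(t)$ is unbounded in $m$, whereas $r_T(t)\to1$ as $t\to\infty$ for each $m$.

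For matroid systems with $a<b$, the factor $(a/b)^2$ cannot be replaced by anything larger than $a/b$. Place one component of rate $a$ and $m$ components of rate $b$ in parallel. At time $(\log m+z)/b$ the failure rate tends, as $m\to\infty$, to $be^{-z}/(\exp(e^{-z})-1)$, which is close to $b$ for large $z$. For fixed $m$, it tends to $a$ as $t\to\infty$. We have not determined the best factor between $(a/b)^2$ and $a/b$.
\end{rem}

\begin{rem}
Corollary~\ref{cor:iid} says that a matroid system with i.i.d.\ exponential components is smaller than a single component in the convex transform order, which is the $1$-IFR order of~\cite{AHO}. Suppose that every minimal cut set has at least $d$ elements, as in a $d$-edge-connected network. Is the system then smaller, in the same order, than a parallel system of $d$ such components? The case $d=1$ is Corollary~\ref{cor:iid}, and the case where the system is itself parallel is proved in \cite[Section~7]{AHO}. We leave the general question open.
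\end{rem}

\end{document}
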